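\documentclass[11pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Li}{Li}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{A dilogarithm Lagrangian multiform for the Kadomtsev-Petviashvili (KP) hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Lagrangian multiform for the complete KP hierarchy whose only field is $\log\tau$. Its coefficients are differential polynomials, and all of them come from one closed formula in which no time is singled out. It is the continuum limit, to all orders and without use of the equations of motion, of the dilogarithm 3-form of Lobb, Nijhoff and Quispel for lattice KP. We also prove a uniqueness theorem, which shows that the pseudodifferential multiforms of Sleigh, Nijhoff and Caudrelier differ from ours only by trivial terms. This answers the two questions left open by those authors.
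\end{abstract}

\section{Introduction}

A Lagrangian multiform \cite{LN} encodes a family of compatible equations in one variational principle. For KP there are two constructions of very different appearance. On the lattice, Lobb, Nijhoff and Quispel \cite{LNQ} found a 3-form for the Hirota-Miwa equation made of dilogarithms of the $\tau$-function. Its corner equations were analysed by Boll, Petrera and Suris \cite{BPS}. In the continuum, Sleigh, Nijhoff and Caudrelier first found a 3-form in one field for the times $x_1,\dots,x_4$ \cite{SNC1}. They noted there that attempts at a continuum limit of \cite{LNQ} had not succeeded. In \cite{SNC2} they reached the complete hierarchy by building on Dickey's Lagrangians \cite{Dickey87}. That multiform has infinitely many fields, the coefficients of the dressing operator, and is defined by residues of pseudodifferential operators in $x=x_1$ and an integration in $x$. They closed with two problems: to find a KP multiform that treats all co-ordinates alike, and to connect the continuous multiform with the discrete one.

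Later work has approached KP through the Darboux system in Miwa variables. Nijhoff \cite{N1} gave a 3-form with a field for each pair of Miwa parameters, which was interpreted as a Chern-Simons form in \cite{MNR}. Discrete and semi-discrete KP systems are treated in \cite{N2}. Xue, Ferapontov and Pavlov \cite{XFP} gave a scalar 3-form for the Darboux system, whose Lagrangians contain square roots and logarithms of derivatives. The Darboux 3-forms are symmetric in the Miwa variables, but they are not written in the times of the hierarchy. To our knowledge, the lattice 3-form of \cite{LNQ} has not been connected with the multiform of \cite{SNC2}.

In this paper we solve both problems. We obtain a polynomial multiform for the whole hierarchy in the single field $\log\tau$ (Theorem \ref{main}). Its integral over a Miwa cube is the lattice Lagrangian of \cite{LNQ}, up to normalisation, a constant and a boundary term. We then show that it agrees with both multiforms of \cite{SNC2} up to trivial terms (Theorem \ref{unique} and Corollary \ref{equiv}). The key point is that the poles which appear when the dilogarithms are expanded about $\tau=1$ all cancel.

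Sections \ref{LM} and \ref{Miwa} fix our conventions, and Section \ref{KP} describes the hierarchy in terms of $\tau$. In Section \ref{lattice} we expand the lattice Lagrangian. The multiform is constructed in Section \ref{MF} and compared with those of \cite{SNC2} in Section \ref{compare}.

\subsection{Lagrangian multiforms}\label{LM}

Let $f$ be a function of $x_1,x_2,\dots$ and let $D_n$ be the total derivative in $x_n$. For a finite multiset $J$ of positive integers we write $f_J=D_Jf$, so that $f_{113}=D_1^2D_3f$. The \emph{order} of $f_J$ is the number of elements of $J$, and its \emph{weight} is their sum. We put
\[
\A=\mathbb{C}[f_J: J\neq\emptyset],\qquad \Omega=\bigoplus_J\A\,\delta f_J ,
\]
where $J=\emptyset$ is allowed in $\Omega$, and $\delta f_J$ has the weight of $f_J$. The variation $\delta$ commutes with every $D_n$.

A $p$-form $\alpha=\sum_{i_1<\dots<i_p}\alpha_{(i_1\dots i_p)}\dd x_{i_1}\wedge\dots\wedge\dd x_{i_p}$ may have infinitely many non-zero coefficients, which we extend antisymmetrically to all indices. It is \emph{homogeneous} if $\alpha_{(i_1\dots i_p)}$ has weight $i_1+\dots+i_p$.

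Let $\M$ be a 3-form with coefficients $\Lag_{(ijk)}\in\A$, and let $P_{(ijkl)}$ be the coefficients of $\dd\M$. The multiform Euler-Lagrange equations are $\delta\dd\M=0$, that is, $\partial P_{(ijkl)}/\partial f_J=0$ for all indices \cite{SV,SNC1}. We denote by $I_{EL}$ the differential ideal that they generate. Then $\M$ is a \emph{Lagrangian multiform} for a system with differential ideal $I$ if $I_{EL}=I$ and all $P_{(ijkl)}$ lie in $I$. We say that $\dd\M$ has a \emph{double zero} if they lie in $I^2$. This is automatic when $\M=\dd\mathsf N+\mathsf R$, where $\mathsf N$ has coefficients in $\A$ and $\mathsf R$ has coefficients in $I^2$. We call such forms \emph{trivial}.

\subsection{Miwa shifts}\label{Miwa}

For a formal parameter $a$ let
\[
D(a)=\sum_{n\ge1}\frac{a^n}{n}D_n,\qquad T_a=e^{D(a)}=\sum_{n\ge0}a^nS_n,\qquad \Delta_a=T_a-1,\qquad B_a=\frac{D(a)}{e^{D(a)}-1}.
\]
Thus $T_a$ shifts $x$ by $[a]=(a,a^2/2,a^3/3,\dots)$, and $S_1=D_1$. The operator $B_a=1-\frac12D(a)+\dots$ is an invertible power series. Shifts are written as superscripts, as in $f^{ab}=T_aT_bf$. The sum $\cyc$ runs over the cyclic permutations of $a,b,c$.

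The integral of a $p$-form over the cube $x+\sum_m s_m[a_m]$, $0\le s_m\le1$, is the power series
\begin{equation}\label{int}
\int_{[a_1,\dots,a_p]}\alpha=B_{a_1}^{-1}\cdots B_{a_p}^{-1}\sum_{i_1,\dots,i_p\ge1}\alpha_{(i_1\dots i_p)}\frac{a_1^{i_1}\cdots a_p^{i_p}}{i_1\cdots i_p},
\end{equation}
because $\int_0^1e^{sD(a)}ds=B_a^{-1}$. The lattice exterior derivative is
\[
(\Box\psi)_{a_0\dots a_p}=\sum_{m=0}^p(-1)^m\Delta_{a_m}\psi_{a_0\dots\widehat{a_m}\dots a_p},\qquad \Box\Box=0 .
\]
The next lemma is a version of Vermeeren's Euler-Maclaurin procedure for continuum limits \cite{V}. It applies to forms with coefficients in $\A$ or in $\Omega$.

\begin{lemma}\label{stokes}
The map \eqref{int} is a bijection from $p$-forms to antisymmetric power series divisible by $a_1\cdots a_p$, and $\int\dd\alpha=\Box\int\alpha$. If a subspace is stable under all $D_n$, then it contains the coefficients of $\alpha$ if and only if it contains those of $\int\alpha$.
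\end{lemma}

\begin{proof}
The first and last statements hold because each $B_a$ is an invertible power series whose coefficients are polynomials in the $D_n$. In $\int\dd\alpha$, the $m$th term of $\dd\alpha$ produces a factor $D(a_m)$, and $B_{a_m}^{-1}D(a_m)=\Delta_{a_m}$.
\end{proof}

\section{The KP hierarchy in terms of the $\tau$-function}\label{KP}

From now on $f=\log\tau$. We define
\[
A_{ab}=\frac1a-\frac1b,\qquad g_{ab}=\Delta_a\Delta_bf,\qquad W_{ab}=A_{ab}e^{g_{ab}},\qquad H_{abc}=W_{ab}+W_{bc}+W_{ca}.
\]
The equation $H_{abc}=0$ is the Hirota-Miwa equation \cite{Miwa}
\begin{equation}\label{HM}
A_{bc}\tau^a\tau^{bc}+A_{ca}\tau^b\tau^{ca}+A_{ab}\tau^c\tau^{ab}=0 .
\end{equation}
Since $\cyc A_{ab}=0$ and $ab$ divides $g_{ab}$, the expression $H_{abc}=\cyc A_{ab}(e^{g_{ab}}-1)$ is an antisymmetric power series. The antisymmetry of $W$ gives
\begin{equation}\label{cocycle}
H_{bcd}=H_{abc}+H_{acd}+H_{adb}.
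\end{equation}
Hence $H=0$ is equivalent to its special case $H_{ab0}=0$, which reads
\begin{equation}\label{Fay}
g_{ab}=\log\Big(1+ab\,\frac{\Delta_af_1-\Delta_bf_1}{a-b}\Big).
\end{equation}
This is the differential Fay identity, which is equivalent to the complete KP hierarchy \cite[Appendix B]{TT}.

We let $I\subset\A$ be the differential ideal generated by the coefficients of $H$. Those of degree $m$ in $a,b,c$ have weight $m+1$, and antisymmetry forces $m\ge3$. So $I$ is homogeneous and has no non-zero element of weight less than 4. The lowest term of $H$ is $\frac1{12}(a-b)(b-c)(c-a)E$, where
\[
E=f_{1111}+6f_{11}^2+3f_{22}-4f_{13}.
\]
The equation $D_1^2E=0$ is the KP equation for $u=2f_{11}$.

We shall use the classical soliton solutions of the hierarchy \cite{Miwa,DickeyBook},
\begin{equation}\label{soliton}
\tau=\sum_{\Sigma\subset\{1,\dots,k\}}\ \prod_{i\in\Sigma}\varepsilon_ie^{\xi_i}\prod_{\substack{i,j\in\Sigma\\ i<j}}\frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_j)(w_i-z_j)},\qquad \xi_i=\sum_nx_n(z_i^n-w_i^n),
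\end{equation}
for which $f=\sum_i\varepsilon_ie^{\xi_i}+O(\varepsilon^2)$. The \emph{symbol} of $f_J$ is $\prod_{n\in J}(z^n-w^n)$, and symbols are extended linearly. The symbol of $T_af$ is $(1-aw)/(1-az)$. So the symbol of
\[
y_{n,r}=D_1^rS_nf\qquad(n\ge1,\ r\ge0)
\]
is $(z-w)^{r+1}z^{n-1}$, and these symbols form a basis of $(z-w)\mathbb C[z,w]$. The $y_{n,r}$ are the Cauchy-like data of Natanzon and Zabrodin \cite{NZ}. We include a proof of the algebraic statement that we need.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item[(a)] $\A=\mathbb C[y]\oplus I$, and a polynomial lies in $I$ if and only if it vanishes on all the solutions \eqref{soliton}.
\item[(b)] If $P\in\A$ is homogeneous of positive weight and $\delta P\in I\Omega$, then $P\in I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S_n=D_n/n+(\text{terms of higher order})$. So the $S_Jf$ with $J\ne\emptyset$, where $S_J=\prod_{n\in J}S_n$, are free generators of $\A$. Let $\nu(J)$ be the number of elements of $J$ that exceed 1. The generators with $\nu\le1$ are the $y_{n,r}$.

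By \eqref{Fay}, $S_mS_nf$ is congruent modulo $I$ to a polynomial in the $S_1S_kf$. Apply $S_{J'}$ to this congruence and use $S_n(PQ)=\sum_j S_jP\,S_{n-j}Q$. Every factor that results has $\nu\le\nu(J')+1$. By induction on $\nu$, each $S_Jf$ is congruent to a polynomial $Q_J(y)$. Hence $\A=\mathbb C[y]+I$.

Elements of $I$ vanish on \eqref{soliton}. Let $Q(y)\neq0$, and let $k$ be the lowest degree of its terms. Evaluate $Q$ on the $k$-soliton solution at $x=0$. The coefficient of $\varepsilon_1\cdots\varepsilon_k$ is the polarisation of the part of degree $k$, evaluated on the symbols at $(z_1,w_1),\dots,(z_k,w_k)$. This is not identically zero, since the symbols are linearly independent. This proves (a).

It follows that the $y_{n,r}$ and the $e_J=S_Jf-Q_J(y)$ with $\nu(J)\ge2$ are free generators of $\A$, and that the $e_J$ generate $I$. In (b), Euler's identity for the weight gives $P\in I$. Since also $\partial P/\partial e_J\in I$ for every $J$, we have $P\in I^2$.
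\end{proof}

\section{The lattice KP Lagrangian and its expansion}\label{lattice}

In our notation, the 3-form of Lobb, Nijhoff and Quispel \cite[Section 2]{LNQ} for \eqref{HM} is $\Lag^{\mathrm{lat}}_{abc}=\frac12\cyc(\ell_{abc}-\ell_{acb})$, where
\[
\ell_{abc}=\log\frac{\tau^c\tau^{ab}}{\tau^b\tau^{ca}}\,\log\Big(-\frac{A_{ca}\tau^b}{A_{bc}\tau^a}\Big)-\Li_2\Big(-\frac{A_{ab}\tau^c\tau^{ab}}{A_{ca}\tau^b\tau^{ca}}\Big).
\]
To expand it, we introduce
\[
\sigma_{ab;c}=g_{bc}-g_{ca}=f^a+f^{bc}-f^b-f^{ca},\qquad
\kappa_{ab;c}=\frac{A_{bc}-A_{ca}}{A_{bc}+A_{ca}}=\frac{ac+bc-2ab}{c(a-b)},
\]
and define
\begin{equation}\label{K}
K_{abc}=\frac13\cyc F(\sigma_{ab;c},\kappa_{ab;c}),\qquad
F(\sigma,\kappa)=\int_0^\sigma\log\Big(\cosh\frac s2+\kappa\sinh\frac s2\Big)ds .
\end{equation}
The definition of $\kappa$ is chosen so that
\begin{equation}\label{kappa}
A_{bc}e^{s/2}+A_{ca}e^{-s/2}=-A_{ab}\Big(\cosh\frac s2+\kappa_{ab;c}\sinh\frac s2\Big).
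\end{equation}

\begin{proposition}\label{LNQprop}
Let $a,b,c$ be real, distinct and non-zero, and let the values of $f$ on the lattice be real and close to $0$. Fix the branches in $\ell_{abc}$ by taking the real part of each $\log$ and $\Li_2$. Then
\[
\Lag^{\mathrm{lat}}_{abc}=\Lag^{\mathrm{lat}}_{abc}\big|_{f=0}-3K_{abc}+\tfrac32(\Box\gamma)_{abc},\qquad \gamma_{ab}=(f^a-f^b)f^{ab}.
\]
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_{bc;a}$, $\kappa=\kappa_{bc;a}$ and $\zeta=-e^\sigma A_{ca}/A_{ab}$. Then
\[
\ell_{abc}-\ell_{acb}=\Li_2(\zeta)-\Li_2(1/\zeta)-\sigma\log\frac{|A_{ab}A_{ca}|}{A_{bc}^2}-\sigma(f^b+f^c-2f^a).
\]
The $\sigma$-derivative of the two dilogarithms is $-\log|(1-\zeta)(1-1/\zeta)|$. By a cyclic permutation of \eqref{kappa},
\[
(1-\zeta)(1-1/\zeta)=\frac{A_{bc}^2}{A_{ab}A_{ca}}\Big(\cosh\frac\sigma2+\kappa\sinh\frac\sigma2\Big)^2 .
\]
So the first three terms add up to $-2F(\sigma,\kappa)$ plus a constant. For the last term, direct expansion gives
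\[
\cyc\sigma_{bc;a}(f^b+f^c-2f^a)=3\cyc\gamma_{ab}=-3\,\Box\gamma ,
\]
where we used $\cyc T_c\gamma_{ab}=0$.
\end{proof}

The Taylor coefficients of $F$ are polynomials in $\kappa$, and $\kappa_{ab;c}$ has poles at $c=0$ and $a=b$. These poles disappear when the lattice shifts are Miwa shifts.

\begin{lemma}\label{series}
$K_{abc}$ is an antisymmetric power series in $a,b,c$ that is divisible by $abc$. Its coefficients of degree $m$ are polynomials of weight $m$ in derivatives of $f$ of order at least two.
\end{lemma}

\begin{proof}
The substitution $s=t\sigma$ shows that $F(\sigma,\kappa)$ is $\sigma$ times a power series in the two quantities $\sigma$ and $\kappa\sigma$. Now
\[
\sigma_{ab;c}=\sum_{m,n\ge1}c^m(b^n-a^n)S_mS_nf
\]
is divisible by $c(a-b)$. Hence both $\sigma_{ab;c}$ and $\kappa_{ab;c}\sigma_{ab;c}$ are power series without constant term, with coefficients of the stated type. The same is then true of $K$.

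Exchanging $a$ and $b$ changes the signs of $\sigma_{ab;c}$ and $\kappa_{ab;c}$, and $F(-\sigma,-\kappa)=-F(\sigma,\kappa)$. So $K$ is antisymmetric.

At $c=0$ we have $\sigma_{ab;c}=0$, so the first term of $K$ vanishes. The other two are $F(-g_{ab},1)$ and $F(g_{ab},-1)$, and they cancel.
\end{proof}

\section{A Lagrangian multiform for the KP hierarchy}\label{MF}

By Lemmas \ref{stokes} and \ref{series}, there is exactly one 3-form whose integral over the Miwa cube is $K$.

\begin{theorem}\label{main}
Define $\M=\sum_{i<j<k}\Lag_{(ijk)}\dd x_i\wedge\dd x_j\wedge\dd x_k$ by
\begin{equation}\label{gen}
\sum_{i,j,k\ge1}\Lag_{(ijk)}\frac{a^ib^jc^k}{ijk}=B_aB_bB_c\,K_{abc},
\end{equation}
with $K$ as in \eqref{K}. Then the following hold.
\begin{enumerate}
\item[(a)] Each $\Lag_{(ijk)}$ is a polynomial of weight $i+j+k$ in the derivatives of $\log\tau$ of order at least two.
\item[(b)] $\int_{[a,b,c]}\M=K_{abc}$ identically in $\tau$.
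\item[(c)] $\M$ is a Lagrangian multiform for the complete KP hierarchy. More precisely, $I_{EL}=I$ and $\dd\M$ has a double zero.
\end{enumerate}
\end{theorem}

The proof rests on a formula for the variation of $K$. We first note that
\begin{equation}\label{HW}
\frac{H_{abc}}{W_{ab}}=ab\,e^{-g_{ab}}\frac{H_{abc}}{b-a}
\end{equation}
is a power series without constant term. Its coefficients lie in $I$, because multiplication by $b-a$ is injective on $(\A/I)[[a,b,c]]$. We write $\langle X,Y\rangle=X\delta Y-Y\delta X$.

\begin{lemma}\label{var}
We have $\delta K=\Phi+\frac12\Box\beta$, where
\[
\Phi_{abc}=\frac13\cyc\log\Big(1-\frac{H_{abc}}{W_{ab}}\Big)\delta\sigma_{ab;c},\qquad
\beta_{ab}=\langle f^b,f^a\rangle+\langle f^a-f^b,f^{ab}\rangle .
\]
\end{lemma}

\begin{proof}
Put $s=\sigma_{ab;c}$ in \eqref{kappa} and multiply by $e^{(g_{bc}+g_{ca})/2}$. The left hand side becomes $W_{bc}+W_{ca}=H_{abc}-W_{ab}$. Therefore
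\[
\log\Big(\cosh\frac{s}2+\kappa_{ab;c}\sinh\frac{s}2\Big)=\log\Big(1-\frac{H_{abc}}{W_{ab}}\Big)+\frac32g_{ab}-\frac12(g_{ab}+g_{bc}+g_{ca}).
\]
Multiply by $\frac13\delta\sigma_{ab;c}$ and take the cyclic sum. Since $\cyc\sigma_{ab;c}=0$, we obtain
\[
\delta K-\Phi=\frac12\cyc g_{ab}\,\delta(g_{bc}-g_{ca})=\frac12\cyc\langle g_{bc},g_{ca}\rangle .
\]
The last sum does not change if the same quantity is added to all three $g$'s. Adding $f^a+f^b+f^c-f$ gives
\[
\cyc\langle g_{bc},g_{ca}\rangle=\cyc\langle f^a+f^{bc},f^b+f^{ca}\rangle
=\cyc\big(\langle f^{bc},f^{ca}\rangle+\langle f^a,f^b\rangle-\langle f^a-f^b,f^{ab}\rangle\big).
\]
The last two terms in the bracket add up to $-\beta_{ab}$. Also $\cyc T_c\beta_{ab}=\cyc\langle f^{bc},f^{ca}\rangle$, because the terms containing $f^{abc}$ cancel. So the sum is $\cyc\Delta_c\beta_{ab}=\Box\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
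Parts (a) and (b) follow from Lemma \ref{series} and \eqref{int}. By Lemmas \ref{stokes} and \ref{var},
\begin{equation}\label{corner}
\int_{[a,b,c,d]}\delta\dd\M=\Box\,\delta K=\Delta_a\Phi_{bcd}-\Delta_b\Phi_{acd}+\Delta_c\Phi_{abd}-\Delta_d\Phi_{abc}.
\end{equation}
The coefficients of $\Phi$ lie in $I\Omega$. By Lemma \ref{stokes}, so do those of $\delta\dd\M$. Hence $I_{EL}\subset I$, and $P_{(ijkl)}\in I^2$ by Lemma \ref{ideal}(b).

It remains to show that $I\subset I_{EL}$. We do this by isolating one of the corner expressions of the lattice form (compare \cite{BPS}). Using the definition of $\Phi$, write the right hand side of \eqref{corner} as $\sum_vC_v\,\delta f^v$. Here $v$ runs over the 14 non-empty proper subsets of $\{a,b,c,d\}$, and $C_v\in\A[[a,b,c,d]]$. By Lemma \ref{stokes}, this sum has its coefficients in $I_{EL}\Omega$.

Let $|v|$ denote the sum of the parameters in $v$. The coefficient of $D_1^r\delta f$ in $\delta f^v$ is $|v|^r/r!$. Therefore
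\[
\sum_v|v|^rC_v\equiv0\pmod{I_{EL}},\qquad r=0,\dots,13 .
\]
The linear forms $|v|$ are distinct, so their Vandermonde determinant is a non-zero complex polynomial. Multiplication by it is injective on $(\A/I_{EL})[[a,b,c,d]]$. It follows that every $C_v$ has its coefficients in $I_{EL}$.

We now compute $C_{\{a\}}$. The shifted terms in \eqref{corner} only contain $\delta f^v$ for sets $v$ with at least two elements. So $C_{\{a\}}$ is the coefficient of $\delta f^a$ in $\Phi_{abc}+\Phi_{acd}+\Phi_{adb}$. Its coefficient in $3\Phi_{abc}$ is
\[
\log\Big(1-\frac{H_{abc}}{W_{ab}}\Big)-\log\Big(1-\frac{H_{abc}}{W_{ca}}\Big).
\]
By \eqref{HW}, $H_{abc}/W_{ab}=aH_{0bc}+O(a^2)$. In the same way, $H_{abc}/W_{ca}=-aH_{0bc}+O(a^2)$. Using \eqref{cocycle} at $a=0$, we find
\[
3C_{\{a\}}=-2a\,(H_{0bc}+H_{0cd}+H_{0db})+O(a^2)=-2a\,H_{bcd}+O(a^2).
\]
Thus every coefficient of $H$ lies in $I_{EL}$, and $I_{EL}=I$.
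\end{proof}

\begin{example}\label{ex}
The Lagrangians $\Lag_{(1jk)}$ have an elementary generating function. Put $g=g_{bc}$ and $X=(\Delta_cf_1-\Delta_bf_1)/A_{bc}$. As $a\to0$,
\begin{align*}
\sigma_{bc;a}&=aA_{bc}X+O(a^2), & \kappa_{bc;a}\sigma_{bc;a}&=2X+O(a),\\
\sigma_{ab;c}&=g-a\Delta_cf_1+O(a^2), & \kappa_{ab;c}&=-1-2aA_{bc}+O(a^2).
\end{align*}
The remaining term of $K$ follows by antisymmetry in $b,c$. We have $F(\sigma,-1)=-\sigma^2/4$ and $\partial_\kappa F(\sigma,-1)=\frac12(e^\sigma-1-\sigma)$. So the coefficient of $a$ in \eqref{gen} is
\[
\sum_{j,k}\Lag_{(1jk)}\frac{b^jc^k}{jk}=\frac{A_{bc}}3\,B_bB_c\Big[(1+X)\log(1+X)-X+\frac12gX-2(e^g-1-g)\Big].
\]
Up to terms of degree 8 in $b,c$, the bracket equals $\frac12(X-g)(X+2g)-\frac12g^3$. Here
\[
g=bc\big(f_{11}+\tfrac12(b+c)(f_{12}+f_{111})+\dots\big),\qquad X-g=b^2c^2\big(Y_4+(b+c)Y_5+\dots\big),
\]
with $Y_4=(S_1S_3-S_2^2)f$ and $Y_5=(S_1S_4-S_2S_3)f$. Explicitly,
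\[
12Y_4=4f_{13}-3f_{22}-f_{1111},\qquad 12Y_5=6D_1Y_4+3f_{14}-2f_{23}-f_{1112}.
\]
Since $B_bB_c=1-\frac12(b+c)D_1+\dots$, the two lowest orders give
\begin{align*}
\Lag_{(123)}&=\tfrac14f_{11}(4f_{13}-3f_{22}-f_{1111})-f_{11}^3,\\
\Lag_{(124)}&=\tfrac13f_{11}(3f_{14}-2f_{23}-f_{1112})+\tfrac16f_{12}(4f_{13}-3f_{22}-f_{1111})-2f_{11}^2f_{12}.
\end{align*}
Up to a divergence, the first is the usual KP Lagrangian. Its variational derivative in $x_1,x_2,x_3$ is
\begin{equation}\label{EL123}
\frac{\delta\Lag_{(123)}}{\delta f}=-\frac12D_1^2E .
\end{equation}
\end{example}

\begin{corollary}\label{nontriv}
If $\M'=\lambda\M+\dd\mathsf N+\mathsf R$ is homogeneous and $\mathsf R$ has coefficients in $I^2$, then $\delta\Lag'_{(123)}/\delta f=-\frac\lambda2D_1^2E$. In particular, $\M$ is not trivial.
\end{corollary}

\begin{proof}
The ideal $I^2$ has no non-zero element of weight less than 8. So the part of weight 6 of $\Lag'_{(123)}-\lambda\Lag_{(123)}$ is a divergence in $x_1,x_2,x_3$. Both Lagrangians have weight 6, and \eqref{EL123} gives the formula. Taking $\M'=0$ shows that $\lambda\M$ is trivial only if $\lambda=0$.
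\end{proof}

\section{Comparison with the pseudodifferential multiforms}\label{compare}

The fields of \cite{SNC2} are the coefficients of $\phi=1+\sum_{\beta\ge0}\varphi_\beta\partial^{-\beta-1}$, where $\varphi_\beta$ has weight $\beta+1$. With $L=\phi\partial\phi^{-1}$, the hierarchy is $\phi_{x_i}=-L^i_-\phi$. Sato's substitution
\begin{equation}\label{sato}
1+\sum_{\beta\ge0}\varphi_\beta a^{\beta+1}=\frac{T_a^{-1}\tau}{\tau}
\end{equation}
makes $\varphi_\beta$ an element of $\A$ of weight $\beta+1$. It sends KP $\tau$-functions to solutions of $\phi_{x_i}=-L^i_-\phi$ \cite{DickeyBook}.

\begin{theorem}\label{unique}
Let $\M'$ be a homogeneous 3-form of one of the following two kinds.
\begin{enumerate}
\item[(i)] Its coefficients are polynomials in derivatives of $f$ of order at least two, and $\delta\dd\M'$ has coefficients in $I\Omega$.
\item[(ii)] It arises through \eqref{sato} from a homogeneous 3-form $\M_\phi$ that is polynomial in the $\varphi_\beta$ and their derivatives, and the equations $\delta\dd\M_\phi=0$ hold on solutions of $\phi_{x_i}=-L^i_-\phi$.
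\end{enumerate}
Then there is a unique constant $\lambda$ such that $\M'-\lambda\M$ is trivial.
\end{theorem}

The idea is that $\M'$ is determined by a single component of its presymplectic form, and that this component has too low a weight to leave any freedom.

Let $\mathcal O=\A/I=\mathbb C[y]$. Let $\mathcal V^q$ be the space of exterior $q$-forms in $\delta f$ and the $\delta y_{n,r}$, with coefficients in $\mathcal O$. The operators $D_n$ and $\delta$ act on these spaces. The restriction map $\rho:\Omega\to\mathcal V^1$ commutes with the $D_n$. By the proof of Lemma \ref{ideal}, its kernel is $I\Omega+\A\,\delta I=I\Omega+\delta I$.

A $\delta$-closed element of $\mathcal V^q$ of positive weight is $\delta$-exact, as one sees by contracting with the Euler vector field of the weight. We also need two lemmas on $\dd$-closed forms, which are proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{unique}]
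\emph{Step 1.} We find a homogeneous $\Omega$-valued 2-form $\Theta$ such that
\begin{equation}\label{Theta}
\delta\M'\equiv\dd\Theta\pmod{I\Omega},
\end{equation}
and such that the coefficient of $\delta f$ in $\Theta_{(12)}$ is a linear combination of $f_{12}$ and $f_{111}$.

In case (i), let $\mathcal O'\subset\mathcal O$ be generated by the derivatives of order at least two. Modulo $I\Omega$, $\delta\M'$ is a closed 3-form with values in $\bigoplus_J\mathcal O'\delta f_J$. This space is a free module over $\mathbb C[D_1,D_2,\dots]$, since the map $D_J\otimes Q\mapsto D_J(Q\,\delta f)$ from $\mathbb C[D_1,D_2,\dots]\otimes\mathcal O'$ is triangular in the order of $J$. Lemma \ref{koszul} with $r=4$ gives $\Theta$. The part of $\mathcal O'$ of weight 3 is spanned by $f_{12}$ and $f_{111}$, as required.

In case (ii), apply \eqref{sato} to the coefficients of $\delta\M_\phi$, leaving the $\delta\varphi_{\beta,J}$ as they are. The coefficients of $\delta\dd\M_\phi$ then vanish on all solitons, so they lie in $I$ by Lemma \ref{ideal}(a). We thus have a closed 3-form with values in the free module $\bigoplus_{\beta,J}\mathcal O\,\delta\varphi_{\beta,J}$, and it is exact by Lemma \ref{koszul}. Substituting for the $\delta\varphi_{\beta,J}$ gives $\Theta$. Since $\varphi_\beta\in\A$, this $\Theta$ has no term in $\delta f$.

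\emph{Step 2.} By \eqref{Theta}, the $\mathcal V^2$-valued 2-form $\omega=\delta\rho(\Theta)$ is $\dd$-closed. As $\Theta_{(12)}$ has weight 3, the component $\omega_{(12)}$ is a linear combination of
\[
\delta f_1\wedge\delta f_{11},\qquad\delta f_1\wedge\delta f_2,\qquad\delta f\wedge\delta f_{12},\qquad\delta f\wedge\delta f_{111}.
\]
We have
\begin{align*}
D_1(\delta f\wedge\delta f_{11})&=\delta f_1\wedge\delta f_{11}+\delta f\wedge\delta f_{111},\\
D_1(\delta f\wedge\delta f_2)&=\delta f_1\wedge\delta f_2+\delta f\wedge\delta f_{12},\\
D_2(\delta f\wedge\delta f_1)&=-\delta f_1\wedge\delta f_2+\delta f\wedge\delta f_{12}.
\end{align*}
Hence there is a constant $\mu$ such that
\[
\omega_{(12)}\equiv\mu\,\delta f_1\wedge\delta f_{11}\pmod{D_1\mathcal V^2+D_2\mathcal V^2}.
\]

\emph{Step 3.} We show that a homogeneous form satisfying \eqref{Theta} with $\mu=0$ is trivial. All the forms below are taken to be homogeneous.

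By Lemmas \ref{koszul} and \ref{regular}, $\omega=\dd\chi$ for a $\mathcal V^2$-valued 1-form $\chi$. Then $\delta\chi$ is a $\dd$-closed 1-form with values in $\mathcal V^3$. By the same lemmas, $\delta\chi=\dd\psi$ with $\psi\in\mathcal V^3$ of weight 0. The only such $\psi$ is $0$, so $\delta\chi=0$ and $\chi=\delta\eta$. Now $\rho(\Theta)-\dd\eta$ is $\delta$-closed, so it equals $\delta\mathsf N$ for an $\mathcal O$-valued 2-form $\mathsf N$.

Lift $\eta$ to $\Omega$ and $\mathsf N$ to $\A$. Then $\Theta-\dd\eta-\delta\mathsf N$ takes values in $\ker\rho=I\Omega+\delta I$. After adding to $\mathsf N$ a form with coefficients in $I$, it takes values in $I\Omega$. Applying $\dd$ and using \eqref{Theta}, we find that $\delta(\M'-\dd\mathsf N)$ takes values in $I\Omega$. By Lemma \ref{ideal}(b), the coefficients of $\M'-\dd\mathsf N$ lie in $I^2$.

\emph{Step 4.} By Theorem \ref{main}, $\M$ is of kind (i). It is not trivial, so its constant $\mu$ is non-zero by Step 3. We may therefore choose $\lambda$ so that $\M'-\lambda\M$, with the corresponding combination of the forms $\Theta$, has $\mu=0$. By Step 3 this form is trivial. Uniqueness of $\lambda$ follows from Corollary \ref{nontriv}.
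\end{proof}

\begin{corollary}\label{equiv}
Let $\M_{SNC}$ be either of the two KP multiforms of \cite[Section 4]{SNC2}, written in terms of $\tau$ by \eqref{sato}. Then
\[
\M_{SNC}=\M+\dd\mathsf N+\mathsf R ,
\]
where $\mathsf R$ has coefficients in $I^2$. Consequently, the Miwa expansion of the lattice Lagrangian of \cite{LNQ} is
\begin{equation}\label{bridge}
\Lag^{\mathrm{lat}}_{abc}-\Lag^{\mathrm{lat}}_{abc}\big|_{f=0}=-3\int_{[a,b,c]}(\M_{SNC}-\mathsf R)+\Box\Big(\frac32\gamma+3\int\mathsf N\Big).
\end{equation}
\end{corollary}

\begin{proof}
It is proved in \cite[Section 4]{SNC2} that both forms are local and that their multiform Euler-Lagrange equations are those of the KP hierarchy. Their defining formulas are homogeneous. So they are of kind (ii), and we only need to find $\lambda$.

By \cite{Dickey87} and \cite[Sections 3 and 4.2]{SNC2}, the variation of the $(123)$ coefficient of either form is, up to a divergence,
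\[
\res\{Z\,\delta\phi\,\phi^{-1}\},\qquad Z=(L^2_+)_{x_3}-(L^3_+)_{x_2}+[L^2_+,L^3_+].
\]
Write $L=\partial+u_1\partial^{-1}+u_2\partial^{-2}+\dots$ and let a prime denote $D_1$. Then
\[
Z=(3u_1''-3D_2u_1+6u_2')\partial+2D_3u_1-3D_2(u_1'+u_2)-6u_1u_1'+u_1'''+3u_2''.
\]
From \eqref{sato} we have $\varphi_0=-f_1$ and $\varphi_1=\frac12(f_1^2+f_{11}-f_2)$. So
\[
u_1=-\varphi_0'=f_{11},\qquad u_2=\varphi_0\varphi_0'-\varphi_1'=\tfrac12(f_{12}-f_{111}).
\]
The coefficient of $\partial$ in $Z$ now vanishes, and $Z=-\frac12D_1E$. Since $\delta\phi\,\phi^{-1}=-\delta f_1\,\partial^{-1}+\dots$, the variation is $\frac12(D_1E)\,\delta f_1$. The variational derivative is therefore $-\frac12D_1^2E$, and Corollary \ref{nontriv} gives $\lambda=1$.

Equation \eqref{bridge} follows from Proposition \ref{LNQprop}, Theorem \ref{main}(b) and Lemma \ref{stokes}.
\end{proof}

\section{Conclusion}

The complete KP hierarchy has a polynomial Lagrangian multiform in one field, given by \eqref{K} and \eqref{gen}. These formulas need no distinguished variable $x$, no pseudodifferential operators and no integration in $x$. The multiform Euler-Lagrange equations give the Hirota-Miwa equation itself, although a single Lagrangian such as $\Lag_{(123)}$ gives only a differentiated equation. By \eqref{bridge}, the lattice action of \cite{LNQ} and the continuous action of \cite{SNC2} agree up to the factor $-3$, a constant, boundary terms and terms quadratic in the equations.

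The Miwa expansions here are formal power series, and we have not studied their convergence. The uniqueness theorem is restricted to the two homogeneous classes stated. It would be interesting to determine the Euler-Lagrange ideals of the 2-forms obtained from \eqref{gen} by the Gelfand-Dickey reductions.

\appendix

\section{Two lemmas on closed forms}\label{app}

Let $D_1,D_2,\dots$ be commuting operators on a vector space $\mathcal U$. We say that $D_1,\dots,D_r$ is \emph{regular} on $\mathcal U$ if, for each $i\le r$, $D_i$ is injective on $\mathcal U/(D_1\mathcal U+\dots+D_{i-1}\mathcal U)$. The first lemma is the standard exactness property of Koszul complexes. For free modules it gives the horizontal exactness of the variational bicomplex (compare \cite{Takens}).

\begin{lemma}\label{koszul}
Let $D_1,\dots,D_r$ be regular on $\mathcal U$, and let $\alpha$ be a closed $\mathcal U$-valued $p$-form. Suppose that $p<r$, or that $p=r$ and $\alpha_{(1\dots r)}\in D_1\mathcal U+\dots+D_r\mathcal U$. Then $\alpha$ is exact, which for $p=0$ means $\alpha=0$. If $\mathcal U$ is graded by weight and $\alpha$ is homogeneous, then the primitive can be chosen homogeneous.
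\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. Write $\dd=\dd x_1D_1+\dd'$ and $\alpha=\dd x_1\wedge\alpha'+\alpha''$, where $\alpha'$ and $\alpha''$ do not contain $\dd x_1$. Closedness gives $\dd'\alpha'=D_1\alpha''$. So $\alpha'$ is a $\dd'$-closed form with values in $\mathcal U/D_1\mathcal U$, and it satisfies the hypotheses for the sequence $D_2,\dots,D_r$.

By induction, $\alpha'=\dd'\eta+D_1\zeta$. The form $\alpha-\dd(\zeta-\dd x_1\wedge\eta)$ is closed and does not contain $\dd x_1$. It is therefore annihilated by $D_1$, and so it is zero. For the last statement, take the homogeneous part of the primitive.
\end{proof}

\begin{lemma}\label{regular}
The sequence $D_1,D_2$ is regular on $\mathcal V^q$ for $q\ge2$.
\end{lemma}

\begin{proof}
Give degree one to each $y_{n,r}$, each $\delta y_{n,r}$ and $\delta f$. The operator $D_n$ does not lower the degree. Let $D_n^0$ be its degree-preserving part. Evaluating on the one-soliton solution at first order in $\varepsilon_1$ shows that $D_n^0$ multiplies the symbols of $f$ and $y_{n,r}$ by $z^n-w^n$.

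The symbols of the $y_{n,r}$ span $(z-w)\mathbb C[z,w]$, and the symbol of $f$ is 1. So polarisation identifies the part of $\mathcal V^q$ of degree $k\ge q$ with the space $\mathcal P$ of polynomials in the pairs $(z_1,w_1),\dots,(z_k,w_k)$ that have the following properties:
\begin{itemize}
\item they are symmetric in the first $k-q$ pairs and antisymmetric in the last $q$;
\item the restriction to $z_i=w_i$ is zero for $i\le k-q$, and is independent of $z_i$ for $i>k-q$.
\end{itemize}
On $\mathcal P$, the operator $D_n^0$ is multiplication by $\pi_n=\sum_i(z_i^n-w_i^n)$. In particular $D_1^0$ is injective, and hence so is $D_1$.

Suppose that $\pi_2P=\pi_1Q$ with $P,Q\in\mathcal P$. Since $k\ge2$, the linear polynomial $\pi_1$ does not divide $\pi_2$. So $P=\pi_1G$ and $Q=\pi_2G$ for some polynomial $G$, which has the same symmetry as $P$. The restriction of $\pi_1$ to $z_i=w_i$ is non-zero and independent of $z_i$. Hence $G\in\mathcal P$.

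Finally, let $D_2P=D_1Q$ in $\mathcal V^q$, with both sides of a fixed weight. Apply the last paragraph to the lowest degree that occurs in $P$ or $Q$, and replace $(P,Q)$ by $(P-D_1G,\,Q-D_2G)$. This raises the lowest degree. The degree is bounded in each weight, so the process ends, and $P\in D_1\mathcal V^q$.
\end{proof}

\end{document}
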